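\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ls}{\lambda_s}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Geometric Scaling and the Saturation Scale\\[2mm] at Finite $N_c$}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Geometric scaling above the saturation scale is usually derived from the BFKL equation with a saturation boundary. This gives $\ln Q_s^2\simeq c\,\bar\alpha_s\ln(1/x)$ with $c=4.88$ for any number of colours. We show that the full JIMWLK equation does not reach this slope. At fixed coupling and for every finite $N_c\ge2$, the slope is at most $c-c_0/N_c^4$, where $c_0>0$ depends neither on $N_c$ nor on the target. We establish that $c_0$ is positive but do not compute its value. The derivation involves no truncation of the Balitsky hierarchy, no expansion in $1/N_c$ and no diffusion approximation. It follows that a scaling window governed by linear evolution cannot widen indefinitely with the energy: its width in $\ln Q^2$ is bounded by a constant times $N_c^2$. Both effects are caused by colour fluctuations and require no Pomeron loops.
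\end{abstract}

\section{Introduction}

The gluon density in a hadron grows with the energy until non-linear effects saturate it, at transverse momenta below a scale $Q_s$. The HERA data at small $x$ depend on $Q^2$ and $x$ mainly through the ratio $Q^2/Q_s^2(x)$ \cite{SGK}. Iancu, Itakura and McLerran \cite{IIM} explained why this geometric scaling survives well above $Q_s$. By matching the BFKL solution onto a saturation condition, they found that the scattering amplitude of a dipole of size $r=1/Q$ behaves as
\begin{equation}\label{IIM}
\NN_\tau(r)\simeq\kappa\,\big(r^2Q_s^2\big)^{\ls},\qquad Q_s^2\simeq Q_0^2\,e^{ct},\qquad t\equiv\bar\alpha_s\tau ,
\end{equation}
in the window $1\lesssim\ln(Q^2/Q_s^2)\ll ct$. Here $\tau=\ln(1/x)$ and $\bar\alpha_s=\alpha_sN_c/\pi$. The two exponents are fixed by the BFKL eigenvalue $\chi(\lambda)=2\psi(1)-\psi(\lambda)-\psi(1-\lambda)$:
\begin{equation}\label{cdef}
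c=\min_{0<\lambda<1}\frac{\chi(\lambda)}{\lambda}=\frac{\chi(\ls)}{\ls}=\chi'(\ls)=4.883\ldots,\qquad \ls=0.6275\ldots
\end{equation}
We shall write $\gamma=1-\ls$ and $\chi_s=\chi(\ls)\simeq3.06$.

This picture was sharpened by Mueller and Triantafyllopoulos \cite{MT}, and by Munier and Peschanski \cite{MP}, who identified the scaling solutions of the Balitsky--Kovchegov (BK) equation \cite{BK} as travelling waves. In these works the width of the window grows like $\sqrt t$, and
\begin{equation}\label{MP}
\ln\frac{Q_s^2}{Q_0^2}=ct-\frac{3}{2\ls}\ln t+{\rm const}-\frac{3}{\ls^2}\sqrt{\frac{2\pi}{\chi''(\ls)\,t}}+\dots
\end{equation}
Further terms are known for related travelling-wave equations \cite{BBD}; see \cite{Review} for a recent review of the subject. None of these refinements changes $c$. Moreover, the BFKL kernel contains $N_c$ only through $\bar\alpha_s$, so the same $c$ is obtained for every $N_c$.

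At finite $N_c$, however, the evolution is governed by the JIMWLK equation \cite{JIMWLK}, and the size of the corresponding corrections was left as an open question in Ref.~\cite{IIM}. The closest earlier results are of two kinds. Lattice solutions \cite{RW,KKRW} evolve more slowly than BK, by 3--5\% at the rapidities reached in Ref.~\cite{KKRW}, but cannot tell whether the difference persists asymptotically. It is also known that $1/N_c$ corrections make multi-Pomeron amplitudes grow faster than powers of the single Pomeron \cite{twist}, and the consequences for saturation have been explored in models without transverse dimensions \cite{Levin}. A slower evolution has also been derived from fluctuations in the gluon number \cite{loops}. That effect vanishes as $\alpha_s\to0$ and is absent from the JIMWLK equation \cite{IT}.

We shall show that, in the JIMWLK equation itself, already the leading term of eq.~(\ref{MP}) fails. Consider a statistically homogeneous and isotropic target which is initially transparent to small dipoles, in the weak sense that
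\begin{equation}\label{init}
\NN_0(r)\le (rQ_0)^{3/2}
\end{equation}
for some $Q_0$. This includes the McLerran--Venugopalan model. Our main result is that, {\it for every $0<\lambda<\ls$, there are constants $C$ and $c_0>0$, depending only on $\lambda$, such that}
\begin{equation}\label{main}
\NN_\tau(r)\;\le\;C\Big[r^2Q_0^2\,e^{(c-\Delta)\bar\alpha_s\tau}\Big]^{\lambda},\qquad \Delta=\frac{c_0}{N_c^4}\,,
\end{equation}
{\it for all $N_c\ge2$, all $r$ and all $\tau\ge0$.} On the BK saturation line the true amplitude therefore vanishes exponentially with $\tau$. We shall also deduce that a window in which the BFKL equation remains accurate cannot be wider than a constant times $N_c^2$.

The mechanism is simple. Let $F$ be the amplitude in a given event, summed with the BFKL weight over a range of width $L$ in $\ln Q^2$. Its average grows at most like $e^{\chi_st}$. This growth is produced by about $N_c^2L$ random modes, so $\ln F$ has a variance of order $1/(N_c^2L)$ per unit $t$, and the {\it typical} growth rate falls short of the average one by a comparable amount. Diffusion between neighbouring ranges gives back only $1/L^2$. For $L$ a large multiple of $N_c^2$ there remains a deficit of order $1/N_c^4$. In a linear theory, rare large events would restore the average. Unitarity forbids this.

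To turn this into a derivation, we shall bound a fractional moment of $F$, summed over ranges. This idea comes from the theory of directed polymers \cite{CV,Lacoin}, whose connection with fronts subject to multiplicative noise is known from Refs.~\cite{fronts}. The main difficulty in QCD is that the noise in $F$ is a commutator, and so vanishes on abelian configurations. We shall deal with this by subtracting from $F$ a small functional of the noise itself, in the spirit of the corrected Lyapunov functions of Ref.~\cite{Villani}.

As is customary, we take the continuum JIMWLK equation as given. That is, we assume that it defines a random process to which the It\^o calculus applies, and we do not discuss its construction from a lattice. The central inequality, eq.~(\ref{lyap}), concerns only the JIMWLK operator and holds configuration by configuration.

Section 2 collects the properties of the JIMWLK equation that we need. In Sect.~3 we derive the central inequality. In Sect.~4 we apply it to the saturation scale and to the scaling window. Section 5 summarizes the results and their limitations.

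\section{Colour fluctuations in the JIMWLK equation}

We treat transverse points as complex numbers and write $\int_u\equiv\int d^2u/2\pi$. The symbol $\Tr\equiv{\rm tr}/N_c$ is the normalized trace, and $\|P\|_p=(\Tr|P|^p)^{1/p}$. For a configuration of Wilson lines $V_x\in SU(N_c)$ we define
\begin{equation}
S_{xy}=\Tr V_x^\dagger V_y,\qquad d_{xy}=\|V_x-V_y\|_2,\qquad N_{xy}=1-{\rm Re}\,S_{xy}=\tfrac12d_{xy}^2\le2 ,
\end{equation}
so that $\NN_\tau(|x-y|)=\langle N_{xy}\rangle$. Note that $d_{xy}$ obeys the triangle inequality.

Let $e^a=\sqrt{2/N_c}\,t^a$, with $t^a$ the Hermitian generators. We include the $U(1)$ generator, which acts trivially below. The Fierz identities then read
\begin{equation}\label{fierz}
e^aPe^a=\Tr P,\qquad e^a\,\Tr(e^aP)=P/N_c^2 .
\end{equation}
The emission of a gluon at $u$ acts on the Wilson line at $x$, and on no other, through the derivative
\begin{equation}\label{X}
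X^a_{x|u}V_x=i\big(V_xe^a-V_ue^aV_u^\dagger V_x\big)=iV_u\big[V_u^\dagger(V_x-V_u),\,e^a\big].
\end{equation}
The Langevin form of the JIMWLK equation \cite{BIW,LM} states that $\partial_t\langle O\rangle=\langle\LL O\rangle$, with
\begin{equation}\label{gen}
\LL=\frac12\int_uD_u^{ia}D_u^{ia},\qquad D_u^{ia}=\sum_pK^i_{pu}X^a_{p|u},\qquad K^i_{pu}=\frac{(p-u)^i}{|p-u|^2}\,.
\end{equation}
The sum runs over the points on which $O$ depends, and the $V_u$ in eq.~(\ref{X}) is not differentiated. We shall use four properties of this operator.

\medskip
(a) It obeys the It\^o chain rule,
\begin{equation}\label{ito}
\LL\,\varphi(O)=\varphi'(O)\,\LL O+\tfrac12\varphi''(O)\,\Gamma(O),\qquad \Gamma(O)\equiv\int_u\big(D^{ia}_uO\big)^2 ,
\end{equation}
and similarly for functions of several observables.

\medskip
(b) A colour singlet, invariant under global left and right rotations, is annihilated by $\sum_pX^a_{p|u}$. On singlets we may therefore replace $K_{pu}$ by $\tilde K_{pu}=K_{pu}-k(u)$, with any function $k(u)$. For the same reason, $\LL$ takes on singlets the dipole form \cite{HIIM}
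\begin{equation}\label{dipform}
\LL=-\frac14\int_u\sum_{p,p'}\KK_{pp'u}X^a_{p|u}X^a_{p'|u},\qquad
\KK_{xyu}=|K_{xu}-K_{yu}|^2=\frac{|x-y|^2}{|x-u|^2|y-u|^2}\,.
\end{equation}
The measure $\KK_{xyu}d^2u$ is invariant under $x\to1/x$. Hence $V_{1/x}$ obeys the same equation as $V_x$, as far as singlets are concerned.

\medskip
(c) For the dipole, eqs.~(\ref{fierz})--(\ref{gen}) give the first Balitsky equation,
\begin{equation}\label{bal}
\LL N_{xy}=\BB N_{xy}-\int_z\KK_{xyz}\,{\rm Re}\big[(1-S_{xz})(1-S_{yz})^*\big],
\end{equation}
where $\BB N_{xy}=\int_z\KK_{xyz}(N_{xz}+N_{zy}-N_{xy})$ is the BFKL operator. They also give the noise,
\begin{equation}\label{f}
X^a_{x|z}N_{xy}=\Tr(e^af_{xyz}),\qquad
f_{xyz}={\rm Herm}\;i\big[V_x^\dagger(V_z-V_x),\,V_z^\dagger(V_y-V_x)\big],
\end{equation}
where Herm denotes the Hermitian part. By (b), $f_{yxz}=-f_{xyz}$.

\medskip
(d) Consider a product of Wilson lines, differences of Wilson lines, and at most one contracted pair $e^a\cdots e^a$. Suppose that two of the factors are $V_p-V_{p'}$ and $V_q-V_{q'}$, or their conjugates. The first identity (\ref{fierz}) and H\"older's inequality show that the norm $\|\cdot\|_1$ of the product is at most $C\,d_{pp'}d_{qq'}$, with $C$ independent of $N_c$. This is what will make our estimates uniform in $N_c$.

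\medskip
We shall also need the action of $\BB$ on a modulated power of $r=|x-y|$:
\begin{align}
\BB\big[r^{2\lambda}\varphi(\ln r^2)\big]&=r^{2\lambda}\big[\chi(\lambda)\varphi+\chi'(\lambda)\varphi'+\mathcal J_\lambda\varphi\big],\label{mod}\\
\mathcal J_\lambda\varphi(\xi)&=\int\Pi_\lambda(ds)\,\big[\varphi(\xi+s)-\varphi(\xi)-s\varphi'(\xi)\big].\nonumber
\end{align}
Here $\Pi_\lambda$ is the image of the positive measure $e^{\lambda s}\KK_{xyz}\,d^2z/\pi$ under $s=\ln(|x-z|^2/r^2)$. Its first two moments are $\chi'(\lambda)$ and $\chi''(\lambda)$, and its tails decay exponentially for $0<\lambda<1$.

\section{The JIMWLK equation in a finite range of scales}

In this section we work in the inverted plane, in which the impact parameter of the probe has been sent to infinity. We fix a fractional power $0<\theta<1$ and a small number $\delta>0$. The width $L$ is large, and
\begin{equation}
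\ve\equiv1/L^2 .
\end{equation}
The letter $C$ stands for constants that depend only on $\theta$ and $\delta$. In particular, they do not depend on $N_c$, on $L$, or on the configuration.

\subsection{The average growth}

We select the scales around $\ln r^2=\rho$ with the weight $w_\rho(r)=1/\cosh[(\ln r^2-\rho)/L]$. It satisfies
\begin{equation}\label{slow}
|\partial_\rho w_\rho|\le w_\rho/L,\qquad|\partial^2_\rho w_\rho|\le\ve w_\rho,\qquad w_{\rho+s}\le e^{|s|/L}w_\rho .
\end{equation}
With $\int_{xy}\equiv\int d^2x\,d^2y/r^4$ and $q=|x||y|/r^2$, we define
\begin{equation}\label{EGF}
E_\rho=\int_{xy}r^{2\ls}w_\rho\,N_{xy},\qquad G_\rho=\int_{xy}r^{2\ls}w_\rho\,q^\delta N_{xy},\qquad F_\rho=E_\rho+\ve G_\rho .
\end{equation}
The index $\rho$ will usually be omitted. The functional $G$ detects dipoles which are much smaller than their distance to the origin. If these dominated $E$, their fluctuations would average out.

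Both terms in eq.~(\ref{bal}) have integrands bounded by $\KK_{xyz}d_{xz}d_{yz}$. The inequality $2d_{xz}d_{yz}\le(|y-z|/|x-z|)^\gamma d_{xz}^2+(x\leftrightarrow y)$ then shows that the integrals for $\LL E$ and $\LL G$ converge absolutely when $E$ and $G$ are finite. Since $\KK_{xyz}/r^4$ is symmetric in the three points, $\BB$ can be transferred from $N_{xy}$ to the weights.

The non-linear term in eq.~(\ref{bal}) has no definite sign point by point, because $S_{xy}$ is complex. Nevertheless it decreases both $E$ and $G$. Indeed, at fixed $z$ it is minus a Hermitian form in the function $(1-S_{xz})/|x-z|^2$, with kernel $r^{-2\gamma}w_\rho$ or $|x|^\delta|y|^\delta r^{-2\gamma-2\delta}w_\rho$. Now
\[
r^{-2\gamma}w_\rho\;\propto\;\frac{(r^2)^{-\gamma+1/L}}{1+{\rm const}\cdot(r^2)^{2/L}}
\]
is a product of two completely monotone functions of $r^2$. It is thus a positive superposition of Gaussians, and hence a positive-definite kernel. The same holds with $\gamma\to\gamma+\delta$.

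From eqs.~(\ref{mod}), (\ref{slow}) and $\chi'(\ls)=c$ we obtain
\begin{equation}\label{LE}
\big|\LL E-\chi_sE+c\,\partial_\rho E+R\big|\le C\ve E ,
\end{equation}
where $-R\le0$ is the contribution of the non-linear term.

To treat $G$, let $g_{xy}=r^{2\ls}q^\delta=r^{2(\ls-\delta)}|x|^\delta|y|^\delta$. We use $|z|^\delta\le|y|^\delta+|z-y|^\delta$ in $g_{xz}$, its mirror image in $g_{zy}$, and $|x|,|y|\le r(1+\sqrt q)$. This gives
\begin{equation}
\BB g\le\chi(\ls-\delta)\,g+Cr^{2\ls}\big(1+q^{\delta/2}\big).
\end{equation}
The same inequalities and eq.~(\ref{slow}) give $|\BB(w_\rho g)-w_\rho\BB g|\le(C/L)\,w_\rho r^{2\ls}(1+q^\delta)$. Since $\ls-\delta>1/2$, the number $\mu\equiv[\chi_s-\chi(\ls-\delta)]/3$ is positive. We bound $Cq^{\delta/2}$ by $\mu q^\delta/2$ plus a constant, and find $\LL G\le(\chi_s-2\mu)G+CE$ for large $L$. Together with eq.~(\ref{LE}) and $|\partial_\rho G|\le G/L$, this yields
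\begin{equation}\label{LF}
\LL F\le\chi_sF-c\,\partial_\rho F+C\ve F-R-\mu\ve G .
\end{equation}
In particular, $\LL F\le CF$.

\subsection{A rule for power counting}

The noise in $F$ involves integrals over several points which contain two factors $d$. We now reduce such integrals to ordinary power counting. Let $d\nu=d^2z/(2\pi|z|^2)$ and
\begin{equation}\label{dbar}
\bar d(x,y)^2=\int d\nu\;|z|^{2\ls}\,w_\rho(|z|)\,d^{\,2}_{zx,\,zy}\,.
\end{equation}
This obeys the triangle inequality. A change of variable shows that
\begin{equation}\label{scal}
\bar d(\zeta x,\zeta y)\le|\zeta|^{-\ls}\,e^{|\ln|\zeta||/L}\;\bar d(x,y).
\end{equation}
By writing the dipole in eq.~(\ref{EGF}) as $(z,\,z+zh)$, we find
\begin{equation}\label{Elow}
\int_{|h|<1/2}d^2h\;|h|^{-2-2\gamma+2/L}\;\bar d(1,1+h)^2\le CE ,
\end{equation}
and the same with $\gamma\to\gamma+\delta$ and $E\to G$.

For $|h|\le1/8$, we average $\bar d(1,1+h)\le\bar d(1,\zeta)+\bar d(\zeta,1+h)$ over the disk $|\zeta-1|<|h|$, and apply eq.~(\ref{scal}) to the second term. This gives
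\[
\bar d(1,1+h)^2\le\frac{C}{|h|^2}\int_{|h'|<3|h|}d^2h'\,\bar d(1,1+h')^2\le C|h|^{2\gamma-2/L}E ,
\]
and likewise with $\gamma+\delta$ and $G$. Two arbitrary points with $|x|\le|y|$ can be joined by steps of relative size at most $1/8$, first along the circle through $x$ and then radially outwards. By eq.~(\ref{scal}) the radial steps form a convergent geometric series. Thus, with
\begin{equation}\label{omega}
\omega_{xy}=\left(\frac{|x-y|}{|x|+|y|}\right)^{b}s^{-\ls}\,e^{|\ln s|/L},\qquad s=\min(|x|,|y|),
\end{equation}
we have
\begin{equation}\label{rule}
\bar d(x,y)\le C\sqrt E\;\omega_{xy}\quad{\rm for}\ \ b=\frac\gamma2,\qquad
\bar d(x,y)\le C\sqrt G\;\omega_{xy}\quad{\rm for}\ \ b=\gamma+\frac\delta2 .
\end{equation}

Consider now an integral over $z$ and some other points, which has the same scaling dimension as $E$ and contains $w_\rho$ and two factors $d$. Rescale the other points by $z$, and apply the Cauchy--Schwarz inequality to the integral over $z$. The result is the following rule: {\it the integral is at most $CE$, or $CG$, times the number obtained by setting $z=1$ and replacing each $d$ by $\omega$.}

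The weights leave behind factors $q^\delta$, $r^{\pm2/L}$ and $s^{\pm1/L}$. These shift the exponents by $O(\delta+1/L)$. All the convergence conditions below are strict inequalities, so they survive for small $\delta$ and large $L$. We omit these factors, except in the one place where the margin is itself of order $\delta$.

\subsection{Three estimates for the noise}

According to eq.~(\ref{f}), $D_z^{ja}F=\Tr(e^aA_z^j)$, with the Hermitian matrices
\begin{equation}\label{A}
A_z^j=\int_{xy}r^{2\ls}w_\rho\,(1+\ve q^\delta)\,(K_{xz}-K_{yz})^j\,f_{xyz}\,.
\end{equation}
We shall bound the size of $A_z$ and its drift, and then show that its own noise cannot be small when $E$ grows.

\bigskip
\noindent(A) {\it The size of $A_z$.} We claim that
\begin{equation}\label{estA}
\int d\nu\,|z|\,\|A_z^j\|_1\le CE .
\end{equation}
Since $\|f_{xyz}\|_1\le2d_{xy}d_{xz}$, the rule reduces this to the convergence of
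\begin{equation}\label{master}
\int d^2x\,d^2y\;\frac{r^{2\ls-3}}{|x-1|\,|y-1|}\,\big(s^{-\ls}+s^{-2\ls}\big).
\end{equation}
By symmetry we may replace $s$ by $|x|$. The integral over $y$ then leaves a constant times
$\int d^2x\,|x-1|^{2\ls-3}(|x|^{-\ls}+|x|^{-2\ls})$. Both integrations converge because $1/2<\ls<1$.

\bigskip
\noindent(B) {\it The drift of $A_z$.} As $A_z$ carries colour, $\LL A_z$ has an infrared divergence, which drops out of singlets. We remove it by using property (b), with $k(u)=K_{zu}$ for $|u-z|>|z|/2$ and $k(u)=0$ otherwise. We denote the resulting operators by $\tilde D_u$ and $\tilde\LL$, and claim that
\begin{equation}\label{estB}
\int d\nu\,|z|\,\|\tilde\LL A_z^j\|_1\le CE .
\end{equation}
Write $X_p$ for $X^a_{p|u}$, with the colour sum understood. The Leibniz rule applied to eq.~(\ref{f}), together with property (d), gives
\begin{align}
\|X_pX_{p'}f\|_1&\le C\,d_{pu}d_{p'u}&&(p\ne p'),\nonumber\\
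\|X_p^2f\|_1&\le C\,d_{pu}\,(d_{pu}+d_{xy}+d_{xz})&&(p=x,y),\nonumber\\
\|X_z^2f\|_1&\le C\,d_{xy}\,d_{zu},\label{leib}\\
\|(X_x+X_y)^2f\|_1&\le C\,d_{xy}\,(d_{xz}+d_{xu}).\nonumber
\end{align}
The last two bounds hold because $X_z$ and $X_x+X_y$ preserve the factor $V_y-V_x$. We set $z=1$, replace $d$ by $\omega$, and split the integral over $u$ in two, with $s=\min(|x|,|y|)$ as before.

For $|u|>s/2$ we use the first three bounds. Every term contains one of $\omega_{xy}$, $\omega_{xu}$, $\omega_{yu}$, each of which is at most $Cs^{-\ls}$. The other factor is at most $C(1+s^{-\ls})$. The singularity of $\tilde K_{pu}^2$ at $u=p$ is made integrable by the factor $|u-p|^b$ in $\omega_{pu}$, and $\tilde K_{pu}$ falls like $1/|u|^2$ at infinity. The remaining integral therefore produces only logarithms of the distances between $0$, $1$, $x$ and $y$.

For $|u|<s/2$ we write
\[
\tilde D_u=\tilde K_{zu}X_z-k(u)(X_x+X_y)+K_{xu}X_x+K_{yu}X_y .
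\]
The first two coefficients have disjoint supports. By the last two bounds (\ref{leib}), their squares contribute at most $Cs^{-\ls}\ln(2+s)$. Every other term contains, for $p=x$ or $y$, a factor $|K_{pu}|\,\omega_{pu}\le2s^{-1}|u|^{-\ls}$. These terms contribute at most
\[
\frac Cs\int_{|u|<s/2}d^2u\left(\frac1{|u-1|}+\frac1s\right)|u|^{-\ls}\big(1+|u|^{-\ls}\big)\le C\big(s^{-\ls}+s^{-2\ls}\big).
\]
Up to logarithms we have recovered the integral (\ref{master}), and eq.~(\ref{estB}) follows.

\bigskip
\noindent(C) {\it The noise of $A_z$.} Formally, $2\LL F$ is the trace of $D_uA_z$ at $u=z$. We separate the two points as follows. Let $u=z(1+h)$, with $h$ uniformly distributed in the ring $\sigma/2<|h|<\sigma$, where $\sigma<1/4$. Let $n$ be a unit vector {\it orthogonal} to $u-z$. We restrict $z$ to the annulus
\begin{equation}
\mathcal A=\big\{z:\ \big|\ln|z|^2-\rho\big|<ML\big\},\qquad\nu(\mathcal A)=ML ,
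\end{equation}
and define, with a bar for the average over $h$,
\begin{equation}\label{T}
\TT=\int_{z\in\mathcal A}\overline{\,2\,n^in^j\,\Tr\big(e^aD_u^{ia}A_z^j\big)}\,.
\end{equation}
We claim that, with $C_\sigma$ allowed to depend also on $\sigma$,
\begin{equation}\label{estC}
|\TT-2\LL E|\le C\sigma^{\delta/2}\,G+C_\sigma\Big[\ve E+e^{-M}\big(E_{\rho+ML}+E_{\rho-ML}\big)\Big].
\end{equation}

Since $n\cdot K_{zu}=0$, the derivative in eq.~(\ref{T}) does not act on $V_z$. This is the reason for our choice of polarization. A dipole $(x,y)$ contributes to the integrand its weight times
\begin{equation}\label{Tint}
2\,n\cdot(K_{xz}-K_{yz})\,\big[n\cdot K_{xu}\,B_x(u)+n\cdot K_{yu}\,B_y(u)\big],
\end{equation}
where $B_p(u)=\Tr(e^aX^a_{p|u}f_{xyz})$. By eq.~(\ref{f}), $B_x(z)=-B_y(z)=X^a_{x|z}X^a_{x|z}N_{xy}$, and by eq.~(\ref{dipform}), $2\LL N_{xy}=\int_z\KK_{xyz}B_x(z)$. Also $\overline{2n^in^j}=\delta^{ij}$. Thus $\TT$ becomes exactly $2\LL E$ after three changes: dropping $\ve q^\delta$, extending $z$ to the whole plane, and setting $u=z$ in the square bracket. We bound the three errors using
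\begin{equation}\label{Bbd}
|B_x(u)|\le C\,d_{yz}d_{xu},\qquad|B_x(u)-B_x(z)|\le C\,d_{yz}d_{zu},
\end{equation}
which follow from eq.~(\ref{X}) and property (d) applied to $f_{yxz}$. The terms with $B_y$ are mirror images of these.

After applying the rule, the integral over $y$ is in each case
\[
J(x)=\int d^2y\;\frac{\omega_{y1}}{|x-y|^{1+2\gamma}\,|y-1|}\,.
\]
It is of order $|x-1|^{b-2\gamma}$ near $x=1$, of order $|x|^{-\gamma}$ near $x=0$, and of order $|x|^{-2\gamma}$ at infinity.

For the first two changes we take $b=\gamma/2$. The first bound (\ref{Bbd}) leads to
\[
\int d^2x\;\frac{J(x)\,\omega_{xu}}{|x-1|\,|x-u|}\le C_\sigma .
\]
The first change therefore costs $C_\sigma\ve E$. For $z$ outside $\mathcal A$ we have $w_\rho\le2e^{-M}(w_{\rho+ML}+w_{\rho-ML})$ in eq.~(\ref{dbar}), which gives the last term of eq.~(\ref{estC}).

For the third change we take $b=\gamma+\delta/2$. We use both bounds (\ref{Bbd}) and the identity $|K_{xu}-K_{xz}|=|u-z|/(|x-u||x-z|)$. The error is at most
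\begin{equation}
CG\int d^2x\;\frac{J(x)}{|x-1|\,|x-u|}\left(\sigma^b+\frac{\sigma\,\omega_{x1}}{|x-1|}\right)\le CG\,\sigma^{2(b-\gamma)}=CG\,\sigma^\delta .
\end{equation}
The integral converges at $x=1$ because $b>\gamma$, and it is dominated by $|x-1|\sim\sigma$. The omitted factor $r^{-2/L}$ lowers the exponent to $\delta-2/L\ge\delta/2$. There is no factor $q^\delta$ here, since it was dropped first. This completes the derivation of eq.~(\ref{estC}).

\subsection{Growth implies fluctuations}

We introduce the relative noise $Z_z^j=|z|A_z^j/F$. By the second identity (\ref{fierz}),
\begin{equation}\label{I}
\Gamma(F)=\frac{F^2I}{N_c^2},\qquad I\equiv\int d\nu\sum_j\|Z^j_z\|_2^2 .
\end{equation}
This may vanish at a given rapidity, but eq.~(\ref{estC}) shows that $Z$ is then driven away from zero. To take advantage of this, we set $\eta=N_cL^{-3/2}$ and define
\begin{equation}\label{Phi}
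\phi(s)=|s|-\eta\ln\Big(1+\frac{|s|}\eta\Big),\qquad
\Phi=\int_{\mathcal A}d\nu\sum_j\Tr\phi(Z_z^j),\qquad W=F\,(1-\ve\Phi).
\end{equation}
The function $\phi$ is convex, with $\phi'(s)=s/(\eta+|s|)$, $0\le\phi\le|s|$ and $-|s|\le\phi-s\phi'\le0$. By eq.~(\ref{estA}), $0\le\Phi\le C$, whatever the value of $M$. Hence $F/2\le W\le F$ for large $L$.

Let $s_k$ be the eigenvalues of a Hermitian matrix $Z$. In its eigenbasis, the second variation of $\Tr\phi(Z)$ in a Hermitian direction $Y$ is
\[
h_Z(Y)=\frac1{N_c}\sum_{k,l}\frac{\phi'(s_k)-\phi'(s_l)}{s_k-s_l}\,|Y_{kl}|^2\;\ge\;\frac1{N_c}\sum_{k,l}\frac{\eta\,|Y_{kl}|^2}{(\eta+|s_k|)(\eta+|s_l|)}\,.
\]
The two coefficients are equal when $s_ks_l\ge0$, and the first is larger otherwise. For Hermitian $P$, and with $\hat Z=\eta+|Z|$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{CS}
|\Tr(PY)|^2\le\eta^{-1}\,\Tr\big(\hat ZP\hat ZP\big)\;h_Z(Y).
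\end{equation}
We measure the noise of $Z$ by
\begin{equation}
H=\int_{\mathcal A}d\nu\int_u\sum_{i,j,a}h_{Z_z^j}\big(\tilde D_u^{ia}Z_z^j\big)\;\ge\;0 .
\end{equation}
It enters three inequalities.

First, for each $z$ and $j$ the quantity $F\,\Tr\phi(|z|A^j_z/F)$ is a singlet, so we may evolve it with $\tilde\LL$. The chain rule gives
\[
\LL(F\Phi)=\int_{\mathcal A}d\nu\sum_j\Big\{|z|\,\Tr\big[\phi'(Z_z^j)\,\tilde\LL A^j_z\big]+\Tr\big[\phi(Z_z^j)-Z_z^j\phi'(Z_z^j)\big]\,\LL F\Big\}+\frac12FH .
\]
With eqs.~(\ref{estA}), (\ref{estB}), $|\phi'|\le1$ and $\LL F\le CF$, this implies
\begin{equation}\label{H1}
\LL(F\Phi)\ge\tfrac12FH-CF .
\end{equation}

Second, take $P=\phi'(Z)$ in eq.~(\ref{CS}), so that $\hat ZP=Z$. One more use of the Cauchy--Schwarz inequality, in $z$ and $j$, gives
\begin{equation}\label{H2}
\Gamma(\Phi)\le IH/\eta .
\end{equation}

Third, insert $|z|D_uA_z=F\,D_uZ_z+Z_z\,D_uF$ into eq.~(\ref{T}), where $D_u=\tilde D_u$ because $|u-z|<|z|/2$. By eq.~(\ref{fierz}) the second term contributes at most $CFI/N_c^2$. In the first term we use eq.~(\ref{CS}) with $P=e^a$, for which the colour sum is $\Tr(\hat Ze^a\hat Ze^a)=(\eta+\|Z\|_1)^2$. The average over $h$ is bounded by $C(\sigma|z|)^{-2}\int_u$. The Cauchy--Schwarz inequality in $a$, $u$ and $z$ now yields
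\begin{equation}\label{H3}
\frac{|\TT|}F\le\frac C\sigma\sqrt{H\Big(\eta ML+\frac I\eta\Big)}+\frac{CI}{N_c^2}\,.
\end{equation}

We can now evolve the fractional power $W^\theta$. We combine eqs.~(\ref{ito}), (\ref{LF}) and (\ref{H1}), and use $F^{\theta-1}\le W^{\theta-1}\le(1+C\ve)F^{\theta-1}$. The result is
\begin{equation}\label{LW}
\LL W^\theta\le\theta F^\theta\big(\chi_s+C_1\ve-\mathcal D\big)-c\,\partial_\rho F^\theta ,
\end{equation}
where $C_1$ does not depend on $M$, $L$ or $N_c$, and
\begin{equation}\label{deficit}
\mathcal D=\frac RF+\mu\ve\,\frac GF+\frac\ve2\,H+\frac{1-\theta}2\,\frac{\Gamma(W)}{F^2}
\end{equation}
is a sum of four non-negative terms. We shall show that they cannot all be small.

Call a value of $\rho$ {\it central} if $F_{\rho+ML}+F_{\rho-ML}\le4^{1/\theta}F_\rho$. For the other values, $4F_\rho^\theta<F^\theta_{\rho+ML}+F^\theta_{\rho-ML}$. The central values therefore carry at least half of $\int d\rho\,F_\rho^\theta$. We claim that for any $\Lambda>0$ there are $M$ and $L_0$, independent of $N_c$, such that
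\begin{equation}\label{claim}
L=L_0N_c^2\quad\Longrightarrow\quad\mathcal D\ge\Lambda\ve\quad\hbox{for every central }\rho .
\end{equation}

Suppose instead that $\mathcal D<\Lambda\ve$. Then
\[
R\le\Lambda\ve F,\qquad G\le\Lambda F/\mu,\qquad H\le2\Lambda,\qquad\Gamma(W)\le C\Lambda\ve F^2 .
\]
For large $L_0$, the first two bounds and eq.~(\ref{LE}) give $\LL E\ge2F$, since $\chi_s>3$. In eq.~(\ref{estC}) we choose first $\sigma$ small, then $M$ large, and then $L_0$ large, so that each of the three errors is at most $F$. Thus
\begin{equation}\label{Tlow}
\TT\ge F .
\end{equation}
On the other hand, $D_uW=(1-\ve\Phi)D_uF-\ve FD_u\Phi$. Equations (\ref{I}) and (\ref{H2}) then give
\[
\frac{\sqrt I}{2N_c}\le\sqrt{C\Lambda\ve}+\ve\sqrt{2\Lambda I/\eta}\,.
\]
Since $\ve N_c/\sqrt\eta\le1/L$, the last term can be absorbed into the left-hand side, and $I\le C\Lambda N_c^2/L^2$. Consequently
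\[
\eta ML=\frac M{\sqrt{L_0}},\qquad\frac I\eta\le\frac{C\Lambda}{\sqrt{L_0}},\qquad\frac I{N_c^2}\le\frac{C\Lambda}{L_0^2}\,.
\]
The right-hand side of eq.~(\ref{H3}) thus tends to zero as $L_0\to\infty$, uniformly in $N_c$. For large $L_0$ this contradicts eq.~(\ref{Tlow}), which proves (\ref{claim}).

Finally we integrate eq.~(\ref{LW}) over $\rho$. The total derivative drops out, and
\[
\LL\int d\rho\,W_\rho^\theta\le\theta\Big[\chi_s+\Big(C_1-\frac\Lambda2\Big)\ve\Big]\int d\rho\,F^\theta_\rho .
\]
Moreover, $F^\theta\le(1+C_2\ve)W^\theta$, with $C_2$ again independent of $M$, $L$ and $N_c$. We may therefore choose $\Lambda=2(C_1+\chi_sC_2+1)$ before fixing $M$ and $L_0$. This gives the central inequality of this paper:
\begin{equation}\label{lyap}
\LL\WW\le\theta\left(\chi_s-\frac1{L_0^2N_c^4}\right)\WW,\qquad\WW\equiv\int d\rho\;W_\rho^\theta .
\end{equation}

\section{Saturation scale and scaling at finite $N_c$}

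We return to the physical plane and set $Q_0=1$. The measure $\int_{xy}$ and the ratio $q$ are invariant under inversion, while $r^2$ in the weights (\ref{EGF}) becomes $|x-y|^2/(|x|^2|y|^2)$. We write
\begin{equation}
\lambda=\theta\ls,\qquad\Delta=\frac1{\ls L_0^2N_c^4}\equiv\frac{c_0}{N_c^4}\,.
\end{equation}
Since $\chi_s=c\ls$, eq.~(\ref{lyap}) says that $e^{-\lambda(c-\Delta)t}\,\WW$ is a positive supermartingale. We draw two conclusions from this.

\bigskip
i) {\it The saturation exponent is at most $c-\Delta$.}

We first bound the initial value of $\WW$. The inequality $1/\cosh s\le2e^{\pm s}$ replaces $w_\rho$ by $2e^{-|\rho|/L}$, at the price of changing the power $\ls$ into $\lambda'=\ls\pm1/L$. The integral over the impact parameter converges, since $\lambda'<1$ and $4\lambda'-2\delta>2$. It leaves $\int(dr/r)\,r^{-2\lambda'}\NN_0(r)$, which is bounded by eq.~(\ref{init}) and $\NN_0\le2$. Hence $\langle F_\rho\rangle_0\le Ce^{-|\rho|/L}$. With $\langle F^\theta\rangle\le\langle F\rangle^\theta$ we find $\langle\WW\rangle_0\le CL$, and so
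\begin{equation}\label{Wt}
\langle\WW\rangle_t\le CL\,e^{\lambda(c-\Delta)t}.
\end{equation}

Next, let $\bar N(r)$ be the average of $N_{xy}$, in a given event, over the dipoles with $2r<|x|<3r$ and $r/4<|x-y|<r$. These dipoles alone give $F_\rho\ge C^{-1}r^{-2\ls}\bar N(r)$ for $|\rho+\ln r^2|<L$. Therefore
\begin{equation}\label{Wlow}
\WW\ge C^{-1}L\;r^{-2\lambda}\,\bar N(r)^\theta .
\end{equation}
At this point unitarity enters: $\bar N\le2$ implies $\bar N\le2\bar N^\theta$. Equations (\ref{Wt}) and (\ref{Wlow}) then bound $\langle\bar N(r)\rangle$ by the right-hand side of eq.~(\ref{main}). Note that $L$ cancels.

It remains to remove the average over dipoles. For $|x-y|=r$, we average $N_{xy}\le2(N_{xu}+N_{uy})$ over the points $u$ within $r/4$ of the midpoint. For a homogeneous target this gives $\NN_\tau(r)\le C\langle\bar N(r)\rangle$, and eq.~(\ref{main}) is established.

If the saturation scale is defined by $\NN_\tau(1/Q_s)=\kappa$, with any fixed $\kappa>0$, then
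\begin{equation}\label{Qs}
\ln\frac{Q_s^2(\tau)}{Q_0^2}\le\Big(c-\frac{c_0}{N_c^4}\Big)\bar\alpha_s\tau+{\rm const}.
\end{equation}
The expansion (\ref{MP}) must therefore break down, at the latest for $\bar\alpha_s\tau$ of order $N_c^4\ln N_c$.

There is also a version of this result for individual events. We apply the maximal inequality for positive supermartingales to eq.~(\ref{Wlow}). With probability at least $1-CK^{-\theta}$,
\begin{equation}\label{event}
\bar N(r)\le K\Big[r^2Q_0^2\,e^{(c-\Delta)\bar\alpha_s\tau}\Big]^{\ls}\qquad\hbox{for all $r$ and all $\tau$.}
\end{equation}
This bound has exactly the scaling form (\ref{IIM}), with a scale that grows more slowly. Homogeneity is not needed here. Equation (\ref{event}) holds around any impact parameter, for any target whose initial amplitude obeys (\ref{init}) for all dipoles.

\bigskip
ii) {\it The window of linear evolution has a bounded width.}

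Extended geometric scaling was derived in Refs.~\cite{IIM,MT,MP} from the premise that the non-linear term is negligible once $Q^2\gg Q_s^2$. We now test this premise. Assume that $d\ln Q_s^2/dt$ tends to a limit $v\ge0$, as it does for a scaling solution. By eq.~(\ref{Qs}), $v\le c-\Delta$. Let $\xi=\ln(Q^2/Q_s^2)-\xi_0$, with $\xi_0$ arbitrary. Suppose that for all large $t$ the BFKL equation holds in the window $|\xi|\le\ell$, to the accuracy
\begin{equation}\label{lin}
\partial_t\NN\ge\BB\NN-\frac\Delta4\,\NN .
\end{equation}
We shall show that this requires
\begin{equation}\label{width}
\ell\le CN_c^2 ,
\end{equation}
however large $\xi_0$ may be.

Choose $\lambda_v\in[1/2,\ls]$ such that $\chi'(\lambda_v)=v$. By eq.~(\ref{cdef}),
\[
\chi(\lambda_v)-\lambda_vv\ge\lambda_v(c-v)\ge\Delta/2 .
\]
Let $\varphi(\xi)=(1-\xi^2/\ell^2)^2$ in the window and $\varphi=0$ outside, and let $P(t)=\int d\xi\,e^{\lambda_v\xi}\varphi\,\NN$. This is bounded, since $\NN\le2$. It is also positive: if $\NN$ vanished for one dipole size, the triangle inequality would make it vanish for all sizes. The transpose of $\BB$ acts on $e^{\lambda_v\xi}\varphi(\xi)$ as in eq.~(\ref{mod}). Equation (\ref{lin}) thus gives, as $t\to\infty$,
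\begin{equation}\label{dP}
\frac{dP}{dt}\ge\int d\xi\,e^{\lambda_v\xi}\,\NN\left[\Big(\frac\Delta4-o(1)\Big)\varphi-o(1)\,|\varphi'|+\mathcal J_{\lambda_v}\varphi\right].
\end{equation}

Outside the window, $\mathcal J_{\lambda_v}\varphi\ge0$. Inside, for $\ell$ larger than a constant, we have $\ell^2\mathcal J_{\lambda_v}\varphi\ge C^{-1}-C\varphi$. For $|\xi|\le0.8\,\ell$ this follows from $\ell^2\varphi''\ge-4$ and $\varphi>0.1$. For $0.8\,\ell\le|\xi|\le\ell$, the function $\varphi$ is convex within a distance $\ell/5$ of $\xi$, and $\ell^2\varphi''>1$ within $\ell/10$ on the inner side. The short inward jumps then give a positive constant, while the jumps longer than $\ell/5$ are exponentially rare.

The term $C^{-1}$ absorbs $o(1)|\varphi'|$ in eq.~(\ref{dP}), and
\[
\frac{dP}{dt}\ge\Big(\frac\Delta4-\frac C{\ell^2}-o(1)\Big)P .
\]
Since $P$ is bounded, we must have $\ell^2\le4C/\Delta$, which is eq.~(\ref{width}).

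In any wider window there are thus dipoles, at arbitrarily high energies, for which double scattering is more than a fixed fraction $\Delta/4$ of the amplitude. This remains true however far above $Q_s$ the window lies. Nothing of the kind happens in the BK equation, where that fraction tends to zero as $\xi_0\to\infty$.

\bigskip
These results carry over to the running coupling $\bar\alpha_s(Q_s^2)=b_0/\ln(Q_s^2/\Lambda_{\rm QCD}^2)$ used in Ref.~\cite{IIM}, which only redefines the time as $t=\int d\tau\,\bar\alpha_s$. If the slope in $t$ has a limit $v>0$, then $\ln(Q_s^2/\Lambda^2_{\rm QCD})\simeq\sqrt{2b_0v\tau}$, with $v\le c-\Delta$ in place of $c$. Prescriptions in which the coupling depends on the dipole sizes break conformal invariance, and are not covered.

\section{Summary and discussion}

We have derived a bound on the dipole amplitude in the full leading-order JIMWLK equation. Near the saturation line it lies exponentially below the BFKL and BK predictions. For every finite $N_c$, including $N_c=3$, the saturation exponent is smaller than $4.88\,\bar\alpha_s$ by at least $c_0\bar\alpha_s/N_c^4$. A scaling window in which the linear equation holds, in the sense of eq.~(\ref{lin}), has a width of at most $CN_c^2$ in $\ln Q^2$. This is to be compared with the widths of order $\tau$ and $\sqrt\tau$ found in Refs.~\cite{IIM} and \cite{MT,MP}.

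The usual argument fails because it infers that non-linear effects are small from the smallness of the {\it average} amplitude. The noise which produces the BFKL growth also makes that growth fluctuate. Over a long evolution, the BFKL average could only be sustained by events which violate unitarity.

Our result has two limitations. It is one-sided: we have not bounded the slope from below, nor shown that it has a limit. Also, we have not computed $c_0$, and the value that could be extracted from our estimates would be very small. We therefore do not claim to explain the slowdown seen on the lattice \cite{KKRW}. Nor does the effect replace the higher-order corrections needed to describe the HERA data \cite{Review}.

We end with a conjecture, which the present work does not establish. The argument of Sect.~3 suggests that the dilute tail behaves like a directed polymer in $1+1$ dimensions, with a disorder of variance $\beta^2\sim1/N_c^2$. The free energy of such a polymer is shifted by an amount of order $\beta^4$ \cite{Lacoin}, so we expect the power $N_c^{-4}$ in eq.~(\ref{main}) to be sharp. By the same analogy, the local value of $\ln Q_s^2$ should fluctuate by an amount of order $(\bar\alpha_s\tau/N_c^4)^{1/3}$. Geometric scaling of the average amplitude would then be an intermediate regime at finite $N_c$, lasting until $\bar\alpha_s\tau\sim N_c^4$.

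\begin{thebibliography}{99}

\bibitem{SGK} A.M.~Sta\'sto, K.~Golec-Biernat and J.~Kwieci\'nski, Phys. Rev. Lett. {\bf 86} (2001) 596.

\bibitem{IIM} E.~Iancu, K.~Itakura and L.~McLerran, Nucl. Phys. {\bf A708} (2002) 327, hep-ph/0203137.

\bibitem{MT} A.H.~Mueller and D.N.~Triantafyllopoulos, Nucl. Phys. {\bf B640} (2002) 331.

\bibitem{MP} S.~Munier and R.~Peschanski, Phys. Rev. Lett. {\bf 91} (2003) 232001; Phys. Rev. {\bf D69} (2004) 034008; Phys. Rev. {\bf D70} (2004) 077503.

\bibitem{BK} I.~Balitsky, Nucl. Phys. {\bf B463} (1996) 99; Yu.V.~Kovchegov, Phys. Rev. {\bf D60} (1999) 034008.

\bibitem{BBD} J.~Berestycki, \'E.~Brunet and B.~Derrida, J. Phys. {\bf A51} (2018) 035204.

\bibitem{Review} E.~Iancu, {\it The Colour Glass Condensate}, arXiv:2611.07842.

\bibitem{JIMWLK} J.~Jalilian-Marian, A.~Kovner, A.~Leonidov and H.~Weigert, Nucl. Phys. {\bf B504} (1997) 415; E.~Iancu, A.~Leonidov and L.~McLerran, Nucl. Phys. {\bf A692} (2001) 583; H.~Weigert, Nucl. Phys. {\bf A703} (2002) 823.

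\bibitem{RW} K.~Rummukainen and H.~Weigert, Nucl. Phys. {\bf A739} (2004) 183, hep-ph/0309306.

\bibitem{KKRW} Yu.V.~Kovchegov, J.~Kuokkanen, K.~Rummukainen and H.~Weigert, Nucl. Phys. {\bf A823} (2009) 47, arXiv:0812.3238.

\bibitem{twist} E.M.~Levin, M.G.~Ryskin and A.G.~Shuvaev, Nucl. Phys. {\bf B387} (1992) 589; J.~Bartels, Phys. Lett. {\bf B298} (1993) 204; E.~Laenen, E.~Levin and A.G.~Shuvaev, Nucl. Phys. {\bf B419} (1994) 39.

\bibitem{Levin} E.~Levin, {\it Can $1/N_c$ corrections destroy the saturation of dipole densities?}, arXiv:2301.09337.

\bibitem{loops} A.H.~Mueller and A.I.~Shoshi, Nucl. Phys. {\bf B692} (2004) 175; E.~Iancu, A.H.~Mueller and S.~Munier, Phys. Lett. {\bf B606} (2005) 342.

\bibitem{IT} E.~Iancu and D.N.~Triantafyllopoulos, Nucl. Phys. {\bf A756} (2005) 419, hep-ph/0411405.

\bibitem{CV} F.~Comets and V.~Vargas, ALEA {\bf 2} (2006) 267.

\bibitem{Lacoin} H.~Lacoin, Commun. Math. Phys. {\bf 294} (2010) 471, arXiv:0901.0699.

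\bibitem{fronts} A.~Rocco, U.~Ebert and W.~van Saarloos, Phys. Rev. {\bf E62} (2000) R13, cond-mat/0004102; G.~Tripathy, A.~Rocco, J.~Casademunt and W.~van Saarloos, Phys. Rev. Lett. {\bf 86} (2001) 5215, cond-mat/0102250.

\bibitem{Villani} C.~Villani, {\it Hypocoercivity}, Mem. Amer. Math. Soc. {\bf 202} (2009), no.~950.

\bibitem{BIW} J.-P.~Blaizot, E.~Iancu and H.~Weigert, Nucl. Phys. {\bf A713} (2003) 441.

\bibitem{LM} T.~Lappi and H.~M\"antysaari, Eur. Phys. J. {\bf C73} (2013) 2307, arXiv:1212.4825, eq.~(18).

\bibitem{HIIM} Y.~Hatta, E.~Iancu, K.~Itakura and L.~McLerran, Nucl. Phys. {\bf A760} (2005) 172.

\end{thebibliography}

\end{document}
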